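\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Prism}{{\boldsymbol{\Delta}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
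\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

\title{Line bundles on the prismatization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $X$ a regular $p$-adic formal scheme over the Witt vectors of a perfect field. We show that a logarithm identifies the $p$-completed $\Gm$-cohomology of the prismatization $X^\Prism$ with the absolute prismatic cohomology of $X$, up to one sheaf killed by $p$ (and a sign when $p=2$). We then determine the Picard and cohomological Brauer groups of $\cO_K^\Prism$ for every $p$-adic field $K$. Line bundles are classified by an infinite sequence of Sen weights. In particular $\Pic(\Z_p^\Prism)\simeq\prod_{n\ge0}\Z_p$ and $\HH^2(\Z_p^\Prism,\Gm)\simeq\Z/p$.
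\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Fix a uniformizer $\pi$ with Eisenstein polynomial $E(u)$ over $W=W(k)$, and write $\fm=(\pi)$ and $\fD=(E'(\pi))$. In \cite{Dr} and \cite{BL1,BL2}, Drinfeld and Bhatt--Lurie attached to a $p$-adic formal scheme $X$ a stack $X^\Prism$. For the $X$ considered here, its vector bundles are the prismatic crystals on $X$.

Line bundles on $\cO_K^\Prism$ which carry a Frobenius structure are understood: by \cite{BS2}, prismatic $F$-crystals of rank one correspond to crystalline characters with values in $\Z_p^\times$. Line bundles on the Hodge--Tate divisor $\cO_K^{\HT}\subset\cO_K^\Prism$ are also understood.

\begin{theorem}[Bhatt--Lurie \cite{BL1}, Min--Wang \cite{MW}, Ansch\"utz--Heuer--Le Bras \cite{AHL}]\label{thm:HT}
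Vector bundles on $\cO_K^{\HT}$ are equivalent to finite free $\cO_K$-modules with an endomorphism $\Theta$ such that $\Theta^p-E'(\pi)^{p-1}\Theta$ is nilpotent modulo $\fm$. Their cohomology is the fiber of $\Theta$. In particular the Sen weight $\Theta/E'(\pi)$ identifies $\Pic(\cO_K^{\HT})$ with $\Z+\fm\fD^{-1}$.
\end{theorem}

This leaves the Picard group of the prismatization itself. The basic examples are the Hodge--Tate ideal $\cI$, its Frobenius pullbacks, and the Breuil--Kisin twist $\cO\{1\}$, which is heuristically the infinite tensor product $\bigotimes_{n\ge0}\varphi^{n*}\cI$ (see \cite{Dr} and \cite[\S2]{BL1}). What other line bundles are there, and which invariants tell them apart? Crystals on cyclotomic rings have been described by $q$-connections \cite{Liu}, and the prismatic cohomology of $\cO_K$ by two-term complexes \cite{AKN}. To our knowledge, however, the Picard group had not been determined even for $\Z_p^\Prism$.

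Our first result reduces the question, for every regular $X$, to prismatic cohomology. It uses the logarithm $\ell(x)=\frac1p\log(x^p/\varphi(x))$, which is defined on the units of any $p$-complete $\delta$-ring.

\begin{mainthm}{A}[Theorem \ref{thm:log}]
Let $X$ be a regular $p$-adic formal scheme, locally topologically of finite type over $W$, of pure dimension $d$. There is a canonical \'etale sheaf $\cC_X$, locally isomorphic to $(\cO_X/p)_{\perf}^{\oplus d}$, and for odd $p$ an exact triangle
\[\RG(X^\Prism,\Gm)^\wedge_p\xrightarrow{\ \ell\ }\RG_\Prism(X)\longrightarrow\RG_\et(X,\cC_X)[-1].\]
For $p=2$ the same holds with $\RG(X^\Prism,\Gm)$ replaced by the cone of $\RG_\et(X,\{\pm1\})\to\RG(X^\Prism,\Gm)$.
\end{mainthm}

Here $d$ is the absolute dimension, so that $d=1$ for $\Spf\cO_K$. The theorem applies to smooth $k$-schemes and to smooth or semistable formal $\cO_K$-schemes. We describe $\cC_X$ only locally.

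For $\cO_K$ the answer can be made explicit. Put $\fS=W[[u]]$ and $L_n=\fS[1/p]/\varphi^n(E)$, so that $L_0=K$ and $\varphi^n$ embeds $K$ in $L_n$. A line bundle $\cL$ on $\cO_K^\Prism$ gives a connection on the open unit disc with simple poles along the divisors $\varphi^n(E)=0$. We call its residues $w_n(\cL)\in L_n$ the \emph{weights} of $\cL$ (Definition \ref{def:weights}). The weight $w_0$ is the Sen weight.

\begin{mainthm}{B}[Theorem \ref{thm:pic}]
A line bundle on $\cO_K^\Prism$ is determined by its weights. More precisely, let $P_n\subset P_0=\Pic(\cO_K^\Prism)$ be the subgroup where $w_0,\dots,w_{n-1}$ vanish. Then $\Pic(\cO_K^\Prism)\simeq\lim_n P_0/P_n$, and the weights give isomorphisms
\[P_0/P_1\simeq\Z+\fm\fD^{-1},\qquad P_n/P_{n+1}\simeq\varphi^n(\fD^{-1})\quad(n\ge1).\]
\end{mainthm}

Thus the Picard group is torsion-free. For $\Z_p$, the infinite tensor product above turns out to be the model for all line bundles.

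\begin{corollary}[Corollary \ref{cor:Zp}]
Every line bundle on $\Z_p^\Prism$ is isomorphic to $\bigotimes_{n\ge0}(\varphi^{n*}\cI)^{\otimes a_n}$ for a unique sequence $a_n\in\Z_p$, and every sequence occurs.
\end{corollary}

The sheaf $\cC_X$ also produces gerbes, and whether these survive depends on the ramification of $K$.

\begin{proposition}[Proposition \ref{prop:brauer}]
We have $\HH^2(\cO_K^\Prism,\Gm)\simeq\Br(k)$ if $K$ is absolutely ramified, and $\HH^2(\cO_K^\Prism,\Gm)\simeq\Br(k)\oplus\HH^1(k,\Z/p)$ if $K$ is absolutely unramified.
\end{proposition}

\textbf{Overview of the proofs}. We compute both sides of Theorem A on the \v{C}ech nerve of a Breuil--Kisin type prism. The ideal $J$ of the diagonal is not nilpotent, and the nerve is not complete along it. However, $\delta$ is contracting on products of elements of $J$, and in \S3.2 we deduce that $\ell$ is bijective to second order along $J$. The fiber of $\ell$ therefore sees only the conormal module of the diagonal. In \S3.3 we show that this module consists of $1$-forms with simple poles along the Frobenius translates of the Hodge--Tate divisor. The regular forms contribute nothing after $p$-completion, by an argument familiar from the weight one syntomic complex of Kato and Kurihara \cite{Ka,Ku}. The polar parts are shifted by Frobenius, and their coinvariants give $\cC_X$. For Theorem B we combine this with the action of Frobenius on $\HH^1_\Prism(\cO_K)$, which we control using the $F$-smoothness theorem of Bhatt--Mathew \cite{BM}. The map $\ell$ itself is classical, see \cite{Bu,Re}. A related use of the contracting property of Frobenius, for additive cohomology, appears in \cite{AKN}.

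\textbf{Notation}. Throughout, $X$ is as in Theorem A, and $X_\Prism$ is its absolute prismatic site of bounded prisms. For a prism $(B,I)$ we write $\fa=(p,I)$. This notation is compatible with maps of prisms, and $\varphi(\fa)\subset\fa$. We write $B\{y\}$ for a free $\delta$-algebra, $(-)^\wedge_p$ for derived $p$-completion, and $(-)_\perf$ for the colimit along Frobenius. We let $\mu$ be the group of $p$-power roots of unity in $\Z_p$, which is $\{\pm1\}$ for $p=2$ and trivial otherwise. Complexes are indexed cohomologically.

\section{Preliminaries}

\subsection{Charts}

\begin{definition}
A \emph{chart} for $X=\Spf R$ is a prism $(A,(E))$ with an isomorphism $A/E\simeq R$, such that:
\begin{enumerate}
\item $A$ is the $(p,E)$-adic completion of an \'etale $W[T_1,\dots,T_d]$-algebra, with $\delta(T_i)=0$;
\item either $E=p$, or $(p,E)$ is a regular sequence.
\end{enumerate}
\end{definition}

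For example $(\fS,(E(u)))$ is a chart for $\Spf\cO_K$. A chart for $X$ induces a chart $A(U)$ for every affine \'etale $U\to X$.

\begin{lemma}\label{lem:charts}
Charts exist \'etale locally on $X$.
\end{lemma}

\begin{proof}
Let $x$ be a closed point. After a finite extension of $k$ we may assume that $x$ is rational. A regular system of parameters at $x$ defines a map from a neighborhood of $x$ to formal affine $d$-space which is unramified at $x$. By \cite[18.4.7]{EGA}, after shrinking $X$ it factors through a closed immersion into $\Spf P$, where $P$ is $p$-completely \'etale over $W[T_1,\dots,T_d]$. At $x$ both rings are regular, and their dimensions differ by one. Since $p$ lies in the maximal ideal of $\cO_{X,x}$, the ideal of $X$ contains an element $E=p-\sum a_iT_i$ near $x$. This element is a regular parameter of $P$, so it generates the ideal near $x$. As $(T_1,\dots,T_d)$ is a $\delta$-ideal, $\delta(E)$ is congruent to the unit $\delta(p)$ modulo it. Finally, near $x$ either $p$ is a nonzerodivisor on $X$, or $p=0$ on $X$ and we may take $E=p$.
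\end{proof}

\begin{lemma}\label{lem:product}
Let $A$ be a chart for $X$, let $(B,(\xi))\in X_\Prism$, and let $t_i\in B$ lift the image of $T_i$ in $B/\xi$. The product $B'$ of $B$ and $A$ in $X_\Prism$ is the $\fa$-adic completion of
\[B\{y_1,\dots,y_d\}\big/\big(\delta^r(t_i+\xi y_i):r\ge1,\ 1\le i\le d\big),\]
with $T_i\mapsto t_i+\xi y_i$. It is $\fa$-completely flat over $B$, and
\[B'/\fa\simeq(B/\fa)[y_{ij}:1\le i\le d,\ j\ge0]/(y_{ij}^p-c_{ij}).\]
Here $y_{ij}$ is the $j$th Witt coordinate of $y_i$, and $c_{ij}\in B/\fa$ vanishes if $\delta(t_i)=0$.
\end{lemma}

\begin{proof}
Let $C$ be a prism over $B$. By \'etaleness and \cite[Lemma 2.18]{BS1}, a map $A\to C$ over $X$ is the same as a tuple $\tau_i\in t_i+\xi C$ with $\delta(\tau_i)=0$. So $B'$ is the prismatic envelope $B[T]\{(T_i-t_i)/\xi\}^\wedge$. This envelope has the stated presentation and is completely flat by \cite[Proposition 3.13]{BS1}.

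Now let $C$ be a $B/\fa$-algebra. By the adjunction between $\delta$-rings and Witt vectors, $B$-algebra maps $B'\to C$ correspond to tuples $y_i\in W(C)$ such that $t_i+\xi y_i$ is a Teichm\"uller element. The image of $\xi$ in $W(B/\fa)$ is $V(v)$ for a unit $v$, so $\xi y_i=V(vF(y_i))$. Let $\bar t_i$ be the image of $t_i$ in $B/\fa$. The condition then reads
\[F(y_i)=v^{-1}V^{-1}([\bar t_i]-t_i).\]
Since $F$ raises Witt coordinates to the $p$th power, the last assertion follows.
\end{proof}

Let $A^{(\bullet)}$ be the \v{C}ech nerve of a chart $A=A^{(0)}$. We regard $A^{(n)}$ as an $A$-algebra through the vertex $0$, and write $J=J^{(n)}$ for the kernel of the diagonal $A^{(n)}\to A$. This is a $\delta$-ideal, and $A^{(n)}=A\oplus J$. By Lemma \ref{lem:product}, the image of $J$ in $A^{(n)}/\fa$ is generated by elements with vanishing $p$th power. Hence
\begin{equation}\label{eq:nil}
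b^p\in\fa J\quad\text{and}\quad\varphi(b)\in\fa J\qquad\text{for all }b\in J.
\end{equation}
In particular $\Spf A^{(n)}$ and $X$ have the same \'etale site. We write $\cA^{(n)}$ for the sheaf $U\mapsto A(U)^{(n)}$ on it, and $\cA=\cA^{(0)}$.

\subsection{Cohomology of the multiplicative group}

For a prism $B$ put
\[\cG(B)=\RG_\et(\Spf B,\Gm)=\mathrm{R}\!\lim_m\RG_\et(\Spec B/\fa^m,\Gm),\]
and define $\RG(X^\Prism,\Gm)=\lim_{B\in X_\Prism}\cG(B)$. Its $\HH^1$ is the group of prismatic crystals of rank one, that is, $\Pic(X^\Prism)$ \cite[Proposition 8.15]{BL2}. The analogous limit of the rings $B$ is $\RG_\Prism(X)$. Both constructions satisfy \'etale descent in $X$. We denote the resulting complexes of sheaves on $X_\et$ by $\mathrm{R}\nu_*\Gm$ and $\mathrm{R}\nu_*\cO$.

\begin{lemma}\label{lem:descent}
If $X$ has a chart, then $\mathrm{R}\nu_*\Gm$ and $\mathrm{R}\nu_*\cO$ are the complexes associated to the cosimplicial sheaves $\cA^{(\bullet)\times}$ and $\cA^{(\bullet)}$.
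\end{lemma}

\begin{proof}
It suffices to show that $\cG$ and $B\mapsto B$ satisfy descent along the maps $B\to B'$ of Lemma \ref{lem:product}. This can be checked Zariski locally on $\Spf B$, so we may assume that the prismatic ideal is principal. The maps $B/\fa^m\to B'/\fa^m$ are faithfully flat. This settles the additive case, and also the graded pieces $\fa^m/\fa^{m+1}$, $m\ge1$, of $\Gm$.

The map $B/\fa\to B'/\fa$ is a filtered colimit of finite free covers. The functor $\RG_\et(-,\Gm)$ satisfies fppf descent \cite[Th\'eor\`eme 11.7]{Gr} and commutes with filtered colimits, and totalizations of coconnective complexes commute with filtered colimits. So descent holds modulo $\fa$ as well.
\end{proof}

\subsection{The logarithm}

For a unit $x$ in a $p$-complete $\delta$-ring, set
\[\ell(x)=-\sum_{n\ge1}\frac{(-p)^{n-1}}{n}\Big(\frac{\delta(x)}{x^p}\Big)^n.\]
In the absence of $p$-torsion this is $\frac1p\log(x^p/\varphi(x))$. By the universal case, $\ell$ is a homomorphism. It kills $\mu$, and when $1+b$ is a unit the series gives
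\begin{equation}\label{eq:linear}
\ell(1+b)\equiv b-\delta(b)\pmod{(b,\delta(b))^2}.
\end{equation}
By functoriality we obtain a map $\ell:\mathrm{R}\nu_*\Gm\to\mathrm{R}\nu_*\cO$.

For a chart $A$, let $\Omega=\bigoplus_iA\,dT_i$ be the module of continuous differentials. It carries the semilinear operator $\zeta=\varphi^*/p$, with $\zeta(dT_i)=T_i^{p-1}dT_i$, and we have $d\ell(x)=(1-\zeta)\dlog x$. We also write $\Omega$ for the corresponding sheaf. The next lemma is a form of the comparison between $\Gm$ and the weight one syntomic complex \cite{Ka,Ku}. We include a proof, which also covers $p=2$.

\begin{lemma}\label{lem:kato}
Multiplication by $p$ is a quasi-isomorphism of the complex of sheaves
\[\cK=\big[\cA^\times/\mu\to\cA\oplus\Omega\to\Omega\big],\]
with differentials $x\mapsto(\ell(x),\dlog x)$ and $(b,\omega)\mapsto db-(1-\zeta)\omega$.
\end{lemma}

\begin{proof}
Let $B$ be a stalk of $\cA$. It is strictly henselian and $p$-torsion-free. The ring $\bar B=B/p$ is a filtered colimit of regular rings and has $p$-basis $T_1,\dots,T_d$.

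As $\bar B$ is reduced, $x^p\in1+pB$ implies $x\in1+pB$. For odd $p$, the usual logarithm shows that $1+pB$ is torsion-free and that $(1+pB)^p=1+p^2B$. For $p=2$, the identity $(1+2y)^2=1+4(y+y^2)$ shows that $(1+2B)^2=1+4B$, and that $x^2=\pm1$ only for $x=\pm1$. So all terms of $\cK$ are $p$-torsion-free, and we must show that
\[B^\times/\mu B^{\times p}\to\bar B\oplus\Omega^1_{\bar B}\to\Omega^1_{\bar B}\]
is acyclic.

This complex has the subcomplex $(1+pB)/\mu(1+p^2B)\to\bar B^p\to0$. Modulo $p$ we have $\delta(1+py)=y^p$. Therefore $\ell(1+py)$ is $-y^p$ for odd $p$, and $(y+y^2)^2$ for $p=2$. The first term of the subcomplex is $\bar B$ in the first case and $\bar B/\F_2$ in the second, so the subcomplex is acyclic.

The map $d:\bar B/\bar B^p\to\Omega^1_{\bar B}$ is injective and $\zeta$ lifts the inverse Cartier operator. So the quotient complex is quasi-isomorphic to
\[\bar B^\times/\bar B^{\times p}\xrightarrow{\dlog}\Omega^1_{\bar B}\xrightarrow{1-C^{-1}}\Omega^1_{\bar B}/d\bar B.\]
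This is a short exact sequence for strict henselizations of smooth algebras \cite[0.2.1 and 0.2.4]{Il}, and hence for $\bar B$ by Popescu's theorem \cite[07GC]{Stacks}.
\end{proof}

\section{The logarithm on $X^\Prism$}

We fix a chart $A$ for $X=\Spf R$ until the proof of Theorem \ref{thm:log}, and write $R_\perf=(R/p)_\perf$.

\subsection{Polar parts}

Let $F$ be the $\fa$-adic completion of the free $A$-module on symbols $f_{ij}$, with $1\le i\le d$ and $j\ge0$. One should think of $f_{ij}$ as $\zeta^j(dT_i/E)$. Define a semilinear operator $\zeta$ on $F$, and linear maps $D:F\to F$ and $s:F\to\Omega$, by
\[\zeta(f_{ij})=f_{i,j+1},\qquad D(f_{ij})=\varphi^j(E)f_{ij},\qquad s(f_{ij})=T_i^{p^j-1}dT_i.\]
Both $D$ and $s$ commute with $\zeta$, and $s$ is surjective. Put
\[N=F/D(\ker s),\qquad Q=F/DF.\]

\begin{lemma}\label{lem:polar}
\begin{enumerate}
\item The map $D$ is a closed embedding. It induces a $\zeta$-equivariant exact sequence $0\to\Omega\xrightarrow{\iota}N\to Q\to0$, with $\iota(dT_i)=Ef_{i0}$. Moreover $Q$ embeds in $\prod_{i,j}A/\varphi^j(E)$.
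\item There is an exact sequence
\[0\to Q\xrightarrow{1-\zeta}Q\xrightarrow{\ \sigma\ }R_\perf^{\oplus d}\to0,\qquad\sigma\Big(\sum a_{ij}f_{ij}\Big)=\Big(\sum_j\bar a_{ij}^{1/p^j}\Big)_i.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\gr_\fa A$ is a polynomial ring over $A/\fa$ on the classes of $p$ and $E$, or on the class of $p$ alone if $E=p$. For $j\ge1$, the class of $\varphi^j(E)$ in $\fa/\fa^2$ is a unit times the class of $p$. So for all $j\ge0$, we have $\varphi^j(E)a\in\fa^{m+1}$ if and only if $a\in\fa^m$. This proves (1).

The map $A\to R_\perf$ lifts to a $\delta$-map $w:A\to W(R_\perf)$, and $w(E)$ is $p$ times a unit. Define $\tilde\sigma:F\to W(R_\perf)^{\oplus d}$ by $\tilde\sigma(\sum a_{ij}f_{ij})=(\sum_j\varphi^{-j}w(a_{ij}))_i$. We claim that
\[0\to F\xrightarrow{1-\zeta}F\xrightarrow{\ \tilde\sigma\ }W(R_\perf)^{\oplus d}\to0\]
is exact. It is a complex of $p$-complete, $p$-torsion-free groups, so we may reduce modulo $p$. The module $F/p$ is $E$-adically complete and $\zeta(E^mF/p)\subset E^{pm}F/p$, so $1-\zeta$ is bijective on $E\cdot F/p$. The quotient is $F/\fa F=\bigoplus_{i,j}A/\fa$. On it, $1-\zeta$ is the injective map whose cokernel computes the colimit of $(A/\fa)^{\oplus d}$ along Frobenius. This proves the claim. Since $\tilde\sigma D=w(E)\tilde\sigma$, part (2) follows from the snake lemma.
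\end{proof}

\subsection{Reduction to first order}

Fix $n$ and write $J=J^{(n)}$. For $m\ge0$, let $M_m\subset A^{(n)}$ be the set of sums $\sum_{r\ge m}x_r$ with $x_r\in\fa^rJ^2$. These are ideals. They satisfy $M_m=\fa^mJ^2+M_{m+1}$ and $M_mM_{m'}\subset M_{m+m'}$, and $M_0\simeq\lim_mM_0/M_m$. They are preserved by the cosimplicial structure maps.

\begin{proposition}\label{prop:second}
Each $M_m$ is a $\delta$-ideal, and $\ell:1+M_0\to M_0$ is bijective.
\end{proposition}

\begin{proof}
Call $x=abc$ a \emph{monomial of level $m$} if $a\in\fa^m$ and $b,c\in J$. By \eqref{eq:nil},
\[\delta(bc)=\varphi(b)\delta(c)+\delta(b)c^p\in\fa J^2,\qquad(bc)^p\in\fa^2J^2.\]
We also have $\varphi(\fa^m)\subset\fa^m$, and $\delta(\fa^m)\subset\fa^{m-1}$ for $m\ge1$. Hence for a monomial $x$ of level $m$,
\begin{equation}\label{eq:contract}
\delta(x)=\varphi(a)\delta(bc)+\delta(a)(bc)^p\in\fa^{m+1}J^2.
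\end{equation}
Since $\delta(x+x')-\delta(x)-\delta(x')$ lies in the ideal $(xx')$ and $\delta$ is continuous, it follows that $\delta(M_m)\subset M_m$. By \eqref{eq:linear}, $\ell$ maps $1+M_m$ to $M_m$. By completeness it suffices to show that $\ell$ is bijective on each graded piece.

Let $m\ge1$. Then $(1+M_m)/(1+M_{m+1})\simeq M_m/M_{m+1}$ is generated by monomials $x$ of level $m$. By \eqref{eq:linear} and \eqref{eq:contract}, $\ell(1+x)\equiv x$ modulo $M_{m+1}$. So $\ell$ induces the identity.

For $m=0$, note that $M_0/M_1$ is the filtered union of the ideals $\fb\subset A^{(n)}/M_1$ generated by finitely many monomials. Each such $\fb$ is nilpotent, because $(bc)^p\in M_1$. For $r\ge1$, the group $\fb^r$ is generated by monomials $x$ lying in it. For these, \eqref{eq:linear} and \eqref{eq:contract} give $\ell(1+x)\equiv x$ modulo $\fb^{r+1}$. Descending induction on $r$ shows that $\ell$ maps $1+\fb^r$ bijectively onto $\fb^r$.
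\end{proof}

\subsection{The conormal module}

The operator $\delta$ induces an additive, $\varphi$-semilinear operator on the $A$-module $J/M_0$. Write $p_0,p_1:A\to A^{(1)}$ for the two vertices, so that $p_1(T_i)=T_i+Ey_i$.

\begin{lemma}\label{lem:conormal}
The map $f_{ij}\mapsto\delta^j(y_i)$ is an isomorphism $N\simeq J^{(1)}/M_0$. It carries $\zeta$ to $\delta$, and $\iota(da)$ to $p_1(a)-p_0(a)$. The normalized complex of the cosimplicial module $J^{(\bullet)}/M_0$ is $N$, placed in degree $1$.
\end{lemma}

\begin{proof}
Let $\mathfrak{j}\subset A\{y_1,\dots,y_d\}$ be the $\delta$-ideal generated by the $y_i$. Then $\mathfrak{j}/\mathfrak{j}^2$ is free on the classes $f_{ij}$ of $\delta^j(y_i)$, and $\delta$ acts on it as $\zeta$. Modulo $\mathfrak{j}^2$, the relations of Lemma \ref{lem:product} are
\[\delta^r(T_i+Ey_i)\equiv\zeta^{r-1}\big(\varphi(E)f_{i1}-T_i^{p-1}Ef_{i0}\big).\]
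They span the same module as the elements $D(g_{ir})$, where $g_{ir}=f_{ir}-T_i^{p^r-1}f_{i0}$ and $r\ge1$. The kernel of $s$ consists of the sums $\sum a_{ir}g_{ir}$ with $a_{ir}\to0$. By Lemma \ref{lem:polar}(1), $D(\ker s)$ is closed in $F$. Therefore
\begin{equation}\label{eq:completed}
\lim_mJ/(J^2+\fa^mJ)\simeq N.
\end{equation}

Every element of $J$ is a sum $\sum x_m$ with $x_m$ in the image of $\fa^m\mathfrak{j}$. Separating the linear terms shows that $F\to J/M_0$ is surjective. Each $D(g_{ir})$ maps into $J^2$, so $D(\ker s)$ maps into $M_0$. We get a surjection $N\to J/M_0$ whose composite with the map to \eqref{eq:completed} is the identity. It is therefore an isomorphism, and $M_0$ is the closure of $J^2$. The compatibility with $\zeta$ follows by continuity. The formula for $\iota(da)$ holds because both sides are continuous derivations which agree on the $T_i$.

Let $e_{ab}:N\to J^{(n)}/M_0$ be the map induced by the pair of vertices $(a,b)$. The same computation in $nd$ variables gives $J^{(n)}/M_0=\bigoplus_{a=1}^ne_{0a}(N)$. For $x\in N$ and $n=2$, write $e_{12}(x)=e_{01}(x')+e_{02}(x'')$. The two codegeneracies give $x''=x$ and $x'+x''=0$. Hence $e_{ab}=e_{0b}-e_{0a}$ for all $n$, and
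\[J^{(n)}/M_0\simeq N\otimes\ker\big(\Z^{\{0,\dots,n\}}\xrightarrow{\text{sum}}\Z\big)\]
as cosimplicial groups. The normalized complex of the second factor is $\Z[-1]$.
\end{proof}

\begin{corollary}\label{cor:square}
The fiber of $\ell:\Tot(A^{(\bullet)\times})\to\Tot(A^{(\bullet)})$ is naturally quasi-isomorphic to the fiber of the map of two-term complexes
\[(\ell,\,1-\zeta):\big[A^\times\xrightarrow{\iota\dlog}N\big]\longrightarrow\big[A\xrightarrow{\iota d}N\big].\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:second}, the fiber is unchanged if we divide the source by $1+M_0$ and the target by $M_0$. Lemma \ref{lem:conormal} computes the normalized complexes of the two quotients, and \eqref{eq:linear} computes $\ell$ in degree $1$.
\end{proof}

We can now prove Theorem A. Let $X$ be arbitrary again, and let $\Phi$ be the fiber of $\ell:\mathrm{R}\nu_*\Gm\to\mathrm{R}\nu_*\cO$. As $\ell$ kills $\mu$, there is a map $\mu\to\Phi$ from the constant sheaf. Denote its cone by $\Phi/\mu$.

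\begin{theorem}\label{thm:log}
The complex $(\Phi/\mu)^\wedge_p$ has a single nonzero cohomology sheaf $\cC_X$, in degree $2$. A chart identifies $\cC_X$ with $(\cO_X/p)_\perf^{\oplus d}$. Consequently there is an exact triangle
\[\mathrm{cone}\big(\RG_\et(X,\mu)\to\RG(X^\Prism,\Gm)\big)^\wedge_p\xrightarrow{\ \ell\ }\RG_\Prism(X)\longrightarrow\RG_\et(X,\cC_X)[-1].\]
\end{theorem}

\begin{proof}
The first assertion is local, so by Lemma \ref{lem:charts} we may assume that $X$ has a chart. The constructions of this section are functorial in affine \'etale $U\to X$, and we sheafify them. By Lemma \ref{lem:descent} and Corollary \ref{cor:square},
\[\Phi/\mu\simeq\big[\cA^\times/\mu\to\cA\oplus N\to N\big].\]
Through $\iota$, this complex contains the complex $\cK$ of Lemma \ref{lem:kato}, whose $p$-completion vanishes. The quotient is $1-\zeta:Q\to Q$ in degrees $1$ and $2$. By Lemma \ref{lem:polar} it is quasi-isomorphic to $(\cO_X/p)_\perf^{\oplus d}[-2]$, which is killed by $p$ and hence $p$-complete. The triangle follows by taking global sections, since $\RG_\Prism(X)$ is $p$-complete.
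\end{proof}

\begin{corollary}
For odd $p$, the kernel of $\ell:\Pic(X^\Prism)\to\HH^1_\Prism(X)$ is the maximal $p$-divisible subgroup of $\Pic(X^\Prism)$.
\end{corollary}

\begin{proof}
For any complex $C$ of abelian groups, the kernel of $\HH^1(C)\to\HH^1(C^\wedge_p)$ is the maximal $p$-divisible subgroup. For $C=\RG(X^\Prism,\Gm)$, Theorem \ref{thm:log} shows that $\HH^1(C^\wedge_p)$ injects into $\HH^1_\Prism(X)$.
\end{proof}

\section{Line bundles on $\cO_K^\Prism$}

We now take $X=\Spf\cO_K$ with the chart $A=\fS$. We drop the index $i$, and abbreviate $E'(\pi)$ to $E'$ in formulas over $\cO_K$. Put $H=\HH^1_\Prism(\cO_K)$ and $\fn^{(n)}=u\fS\oplus J^{(n)}$. There are decompositions of cosimplicial groups
\[A^{(\bullet)}=W\oplus\fn^{(\bullet)},\qquad A^{(\bullet)\times}=W^\times\times(1+\fn^{(\bullet)}).\]
The sheaves $1+\fn^{(n)}$ have no higher cohomology on $k_\et$. Indeed, modulo $\fa$ they are filtered unions of successive extensions of $k$-vector spaces, and their other $\fa$-adic graded pieces are $k$-vector spaces. So Lemma \ref{lem:descent} gives
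\begin{equation}\label{eq:split}
\HH^i(\cO_K^\Prism,\Gm)\simeq\HH^i(k,\Gm)\oplus\HH^i(1+\fn^{(\bullet)})\qquad(i\ge1).
\end{equation}

An additive $1$-cocycle lies in $J^{(1)}$, and a multiplicative one lies in $1+J^{(1)}$. Projecting along $J^{(1)}\to N\to Q$ kills coboundaries, by Lemma \ref{lem:conormal}. We obtain homomorphisms
\[q=(q_j)_{j\ge0}:H\to Q,\qquad q=(q_j)_{j\ge0}:\Pic(\cO_K^\Prism)\to Q,\]
with $q_j$ valued in $\fS/\varphi^j(E)$. Our convention is that the cocycle $g$ of a line bundle with basis $e$ over $\fS$ satisfies $p_1^*e=g\,p_0^*e$. By \eqref{eq:linear} and the identity $\varphi(b)=b^p+p\delta(b)$,
\begin{equation}\label{eq:q}
q(\ell(\cL))=(1-\zeta)q(\cL),\qquad q\circ\varphi=p\zeta\circ q.
\end{equation}

\subsection{Additive cohomology}

We will use the following description of the nerve modulo $E$, from \cite[\S2]{MW} and \cite[Example 9.6]{BL2}. The ring $A^{(n)}/E$ is a $p$-completed divided power polynomial ring in $n$ variables over $\cO_K$. In particular $A^{(1)}/E=\cO_K\langle y\rangle$, and the nerve is that of the group law $y+y'+E'yy'$.

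The two vertices agree modulo $E$, so $\HH^1(\cO_K^{\HT},\cO)$ is the group of additive characters of this group law. Embedding $\cO_K\langle y\rangle$ in $K[[y]]$, we see that these are the series
\begin{equation}\label{eq:character}
c_a=a\,\frac{\log(1+E'y)}{E'}=a\sum_{n\ge1}(-E')^{n-1}(n-1)!\,\frac{y^n}{n!},\qquad a\in\cO_K.
\end{equation}
If $h\in H$ reduces to $c_a$, then $a=q_0(h)$. To see this, note that the coefficient of $y$ defines a linear map $N\to\cO_K$ with $f_0\mapsto1$. This map kills $f_j$ for $j\ge1$, because $\varphi^j(E)f_j\in EN$.

For $K=\Q_p$, the exact sequence in the next proposition also follows from \cite[\S3.6]{BL1}.

\begin{proposition}\label{prop:additive}
We have $\HH^i_\Prism(\cO_K)=0$ for $i\ge2$. The sequence
\[0\to H\xrightarrow{\ \varphi\ }H\xrightarrow{\ q_0\ }\cO_K\to0\]
is exact, and $H\simeq\lim_nH/\varphi^nH$.
\end{proposition}

\begin{proof}
Write $\Prism=\RG_\Prism(\cO_K)$. Its $\cI$-adic filtration is complete, and the graded pieces $\overline{\Prism}\{m\}$ lie in degrees $0$ and $1$ by Theorem \ref{thm:HT}. This gives the vanishing.

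Frobenius maps the Nygaard filtration to the $\cI$-adic filtration. By \cite[Definition 4.1 and Theorem 4.15]{BM}, regular noetherian rings are $F$-smooth. For $\cO_K$, this implies that the Nygaard filtration is complete and that the fiber of
\[\varphi:\gr^m_{\mathrm{Nyg}}\Prism\to\overline{\Prism}\{m\}\]
lies in degrees $\ge m+2$.

On the other hand, by \cite[Remark 5.5.8]{BL1}, the source is the fiber of a map between two complexes, each having a finite filtration with graded pieces of the form $(\bigwedge^jL)[-j]$. Here $L$ is the $p$-complete cotangent complex of $\cO_K$, namely the cone of $E':\cO_K\to\cO_K$. So $(\bigwedge^jL)[-j]$ lies in degrees $\le1$, and the fiber of $\varphi$ lies in degrees $\le2$. That fiber therefore vanishes for $m\ge1$.

By completeness, $\varphi$ is an isomorphism on $\Fil^1$. The cone of $\varphi:\Prism\to\Prism$ is thus the cone of the map $\cO_K\to\overline{\Prism}$ on $\gr^0$, which is $\HH^1(\cO_K^{\HT},\cO)[-1]$. Together with \eqref{eq:character}, this gives the exact sequence.

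Finally, \eqref{eq:nil} gives $\varphi^m(J)\subset\fa^mJ$, and $\varphi^m(u)=u^{p^m}$. So $\varphi^m$ tends uniformly to $0$ on the complete module $\fn^{(n)}$, and $\mathrm{R}\!\lim_\varphi\fn^{(n)}=0$. Totalizing and using the Milnor sequences, we get $\lim_\varphi H=\lim^1_\varphi H=0$. As $\varphi$ is injective on $H$, this is the last assertion.
\end{proof}

\subsection{The Picard and Brauer groups}

\begin{proposition}\label{prop:sequence}
There is an exact sequence
\[0\to\Pic(\cO_K^\Prism)\xrightarrow{\ \ell\ }H\xrightarrow{\ \psi\ }k\to\HH^2(1+\fn^{(\bullet)})\to0.\]
If $a=q_0(h)$, then $\psi(h)^p$ is the residue class of $a^p-E'^{\,p-1}a$.
\end{proposition}

\begin{proof}
The proof of Corollary \ref{cor:square} applies to $\ell:1+\fn^{(\bullet)}\to\fn^{(\bullet)}$, with $1+u\fS$ and $u\fS$ in place of $A^\times$ and $A$. The map $\ell:1+u\fS\to u\fS$ is bijective, since by \eqref{eq:linear} it is the identity on $u$-adic graded pieces. The map $1-\zeta$ is bijective on $\Omega$, since $\zeta(u^mdu)=u^{pm+p-1}du$. So the cone of $\ell$ is the cone of $1-\zeta$ on $Q[-1]$, which is $k[-1]$ by Lemma \ref{lem:polar}. With \eqref{eq:split} and Proposition \ref{prop:additive}, this gives the exact sequence, and shows that $\psi=\sigma\circ q$.

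The map $\sigma$ factors through $Q/(p,u)Q=N/(p,u)N=\bigoplus_jkf_j$. Hence $\psi(h)$ depends only on the reduction $c_a$ of $h$ modulo $E$. The relation $\delta(u+Ey)=0$ gives
\[\delta(E)y^p+\varphi(E)\delta(y)\equiv0\pmod E.\]
Since $\varphi(E)\equiv p\delta(E)$ modulo $E$, we get $\delta(y)=-y^p/p$ in $\cO_K\langle y\rangle$.

In the series \eqref{eq:character}, the terms with $n>p$ are divisible by $p$, and those with $1<n<p$ lie in the square of the augmentation ideal. So $c_a$ maps to $\bar af_0-\bar a\bar E'^{\,p-1}f_1$ in $\bigoplus_jkf_j$. Applying $\sigma$ gives $\psi(h)=\bar a-(\bar a\bar E'^{\,p-1})^{1/p}$.
\end{proof}

\begin{proposition}\label{prop:brauer}
The group $\HH^2(\cO_K^\Prism,\Gm)$ is $\Br(k)$ if $K$ is absolutely ramified, and $\Br(k)\oplus\HH^1(k,\Z/p)$ otherwise.
\end{proposition}

\begin{proof}
By \eqref{eq:split} and Proposition \ref{prop:sequence}, the group is $\Br(k)\oplus\coker\psi$. Recall that $q_0$ is surjective and $k$ is perfect. If $K$ is ramified, then $E'\in\fm$ and $\psi$ is surjective. Otherwise $E'=1$, and $\coker\psi\simeq k/\{x^p-x:x\in k\}\simeq\HH^1(k,\Z/p)$.
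\end{proof}

\subsection{Weights}

Sending $f_j$ to $u^{p^j-1}du/\varphi^j(E)$ maps $N$ to meromorphic $1$-forms on the open unit disc. The sums converge, because on any smaller closed disc we have $|\varphi^j(E)|=|p|$ for large $j$. This map sends $D(x)$ to $s(x)$, so it is well defined on $N$ and is the identity on $\iota(\Omega)$.

The image of the cocycle of a line bundle is its connection form. Since the derivative of $\varphi^j(E)$ is $p^ju^{p^j-1}\varphi^j(E'(u))$, the residues of this form are as follows.

\begin{definition}\label{def:weights}
The $j$th \emph{weight} of $\cL\in\Pic(\cO_K^\Prism)$ is
\[w_j(\cL)=\frac{q_j(\cL)}{p^j\varphi^j(E'(u))}\in L_j.\]
\end{definition}

The cocycle $p_1(E)/p_0(E)$ of $\cI$ has image $E'(u)f_0$ in $N$, so $\cI$ has weights $(1,0,0,\dots)$. By \eqref{eq:q}, we have $w_0(\varphi^*\cL)=0$ and $w_j(\varphi^*\cL)=\varphi(w_{j-1}(\cL))$. For example, the relation $\varphi^*\cO\{1\}\simeq\cI^{-1}\otimes\cO\{1\}$ shows that $\cO\{1\}$ has weights $(1,1,1,\dots)$.

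\begin{theorem}\label{thm:pic}
Let $P_n\subset P_0=\Pic(\cO_K^\Prism)$ be the common kernel of $w_0,\dots,w_{n-1}$. Then $P_0\simeq\lim_nP_0/P_n$. Moreover $w_0$ induces an isomorphism $P_0/P_1\simeq\Z+\fm\fD^{-1}$, and for $n\ge1$ the weight $w_n$ induces an isomorphism $P_n/P_{n+1}\simeq\varphi^n(\fD^{-1})$.
\end{theorem}

\begin{proof}
For $h'\in H$, \eqref{eq:q} gives $q_j(\varphi^nh')=0$ for $j<n$, and
\[q_n(\varphi^nh')=p^n\varphi^n(q_0(h')).\]
The right side vanishes only if $q_0(h')=0$. By Proposition \ref{prop:additive} and induction, $\varphi^nH$ is therefore the common kernel of $q_0,\dots,q_{n-1}$ on $H$.

The operator $\zeta$ shifts indices up by one. So by \eqref{eq:q}, the components $q_0,\dots,q_{n-1}$ vanish on $\cL$ if and only if they vanish on $\ell(\cL)$, and in that case $q_n(\cL)=q_n(\ell(\cL))$.

By Proposition \ref{prop:sequence}, $\ell$ identifies $P_0$ with $\ker\psi$, which contains $\varphi H$. It follows that $\ell$ identifies $P_n$ with $\varphi^nH$ for every $n\ge1$. Completeness now follows from Proposition \ref{prop:additive}. If $\ell(\cL)=\varphi^nh'$, then $w_n(\cL)=\varphi^n(q_0(h')/E')$. This computes $P_n/P_{n+1}$ for $n\ge1$.

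Finally, $q_0$ identifies $P_0/P_1$ with the set of $a\in\cO_K$ such that $a^p\equiv E'^{\,p-1}a$ modulo $\fm$. This set is $\Z E'+\fm$, and we divide by $E'$.
\end{proof}

The isomorphism $P_0\simeq\ker\psi$ makes $P_0$ a $\Z_p$-module, and the weights are $\Z_p$-linear by \eqref{eq:q} and the injectivity of $1-\zeta$. Together with the completeness in Theorem \ref{thm:pic}, this gives a meaning to the tensor product in the next statement.

\begin{corollary}\label{cor:Zp}
The map $(a_n)\mapsto\bigotimes_{n\ge0}(\varphi^{n*}\cI)^{\otimes a_n}$ is an isomorphism $\prod_{n\ge0}\Z_p\simeq\Pic(\Z_p^\Prism)$. Its inverse is given by the weights.
\end{corollary}

\begin{proof}
For $K=\Q_p$, each $P_n/P_{n+1}$ is identified with $\Z_p$ by $w_n$. The line bundle $\varphi^{n*}\cI$ has $w_n=1$ and all other weights zero. So the map is an isomorphism on the graded pieces of complete filtrations, and the line bundle attached to $(a_n)$ has weights $(a_n)$.
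\end{proof}

Very few line bundles come from divisors. The last statement makes this precise. Its reduction to ideals follows the Fitting ideal argument of \cite[\S3.1.1]{Pe}, where the assertion about coherent crystals is proved for cyclotomic rings.

\begin{proposition}
The invertible ideal sheaves on $\cO_K^\Prism$ are the finite products $p^a\prod_j\varphi^j(\cI)^{a_j}$ with $a,a_j\ge0$. Their classes generate the subgroup of line bundles whose weights are integers and almost all zero. If $M$ is the value on $\fS$ of a coherent prismatic crystal, then $M$ is free at every height one prime other than $(p)$ and the $(\varphi^j(E))$.
\end{proposition}

\begin{proof}
An invertible ideal sheaf is given by a nonzero $f\in\fS$ with $p_1(f)=g\,p_0(f)$ for a unit $g$. Restriction to the diagonal shows that $g\in1+J^{(1)}$. In $N$ we get $\iota(df)=f\cdot(g-1)$. Passing to meromorphic forms, we see that $df/f$ has no poles away from the zeros of the $\varphi^j(E)$. So these are the only possible zeros of $f$ on the open disc. Each $\varphi^j(E)$ is irreducible, so Weierstrass preparation gives the first assertion. The second follows from Theorem \ref{thm:pic}.

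Let $\fb$ be the first nonzero Fitting ideal of $M$. Fitting ideals commute with base change, so $p_0(\fb)$ and $p_1(\fb)$ generate the same ideal of $A^{(1)}$. The maps $p_0$ and $p_1$ are flat \cite[0912]{Stacks}, so the same holds for the reflexive hull $(f)$ of $\fb$. At a height one prime not containing $f$, the module $M$ is free \cite[07ZD]{Stacks}. We conclude by the first assertion.
\end{proof}

\end{document}
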